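\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amssymb,amsthm,bm}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}\renewcommand{\le}{\leqslant}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\mathit{poly}}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
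\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[Epimorphism onto products of monogenic inverse monoids]
{Testing epimorphism onto products of monogenic inverse monoids is \NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carroll and Elder showed that it is \NP-complete to decide whether a finitely presented inverse monoid maps onto the bicyclic monoid $\B$. We extend this to all finite direct products of monogenic inverse monoids and a finite inverse monoid, with the target part of the input. The main case is $\B^k$, for which we bound the solutions of a multilinear GCD equation in a product of cones. The theorem fails for finite extensions: epimorphism onto $\B\wr Q$ is undecidable for a fixed finite group $Q$. In contrast, epimorphism onto virtually abelian groups is decidable, which disproves a conjecture of Friedl and L\"oh.
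\end{abstract}

\maketitle

\section{Introduction}

Our main result is as follows.

\begin{theoremx}\label{thm:A}
Given a finite presentation of an inverse monoid $\I$, monogenic inverse monoids $\M_1,\dots,\M_n$ and a finite inverse monoid $F$, it is \NP-complete to decide whether there is a surjective homomorphism
\[\I\to\M_1\times\dots\times\M_n\times F.\]
If there is one, then there is one whose values on the generators have polynomial bit length. The problem remains \NP-complete for every fixed target of this form having the bicyclic monoid $\B$ as a factor.
\end{theoremx}

The monogenic (that is, one-generator) inverse monoids include $\B$, the cyclic groups and the free inverse monoid of rank one. In the input they are specified by the parameters of Theorem~\ref{thm:class}, written in binary, and $F$ by its multiplication table. The case of the single target $\B$ is the main theorem of Carroll and Elder \cite{CE}.

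One would next hope to pass from direct products to their finite extensions. This is impossible for inverse monoids, although the corresponding problem for groups turns out to be decidable. Let $\B\wr Q=\B^Q\rtimes Q$ be the regular wreath product, and $D_8$ the dihedral group of order $8$.

\begin{theoremx}\label{thm:B}\leavevmode
\begin{enumerate}
\item[(i)] Fix a sufficiently large $s$ and let $Q=D_8\times(\Z/2)^s$. It is undecidable whether a given finitely presented inverse monoid maps onto $\B\wr Q$.
\item[(ii)] Given finite presentations of a group or inverse monoid and of a virtually abelian group, it is decidable whether the first maps onto the second.
\end{enumerate}
\end{theoremx}

Surjectivity onto $\B$ is governed by a GCD of linear forms. Onto $\B^k$ it is governed by the GCD of exponentially many $k\times k$ minors, which have degree $k$ in the unknowns. We prove Theorem~\ref{thm:A} by exploiting their multilinearity. A \emph{cone} is a subset of $\R^n$ defined by finitely many conditions $\ell(\bm x)\ge0$ or $\ell(\bm x)>0$, where the $\ell$ are integer linear forms. A \emph{multilinear form} in disjoint blocks of variables $\bm x_1,\dots,\bm x_k$ is an integer polynomial that is homogeneous of degree one in each block.

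\begin{theoremx}\label{thm:C}
Let $f_1,\dots,f_q$ be multilinear forms in blocks $\bm x_1,\dots,\bm x_k$ with $m$ variables in total, let $C_1,\dots,C_k$ be cones, and let $d\ge1$ be an integer. Suppose that $d$, the coefficients of the $f_l$, and the coefficients defining the $C_i$ have absolute value at most $2^s$. If
\[\gcd\big(f_1(\bm x_1,\dots,\bm x_k),\dots,f_q(\bm x_1,\dots,\bm x_k)\big)=d,\qquad \bm x_1\in C_1,\ \dots,\ \bm x_k\in C_k\]
has an integer solution, then it has one of bit length $\poly(m+s)$, independently of $q$.
\end{theoremx}

Theorem~\ref{thm:C} rests on the following statement about coprime values, which we deduce from Iwaniec's bound for Jacobsthal's function \cite{Iwaniec}.

\begin{theoremx}\label{thm:D}
There is a constant $c$ with the following property. Let $f_1,\dots,f_q\in\Z[z_1,\dots,z_m]$ have degree at most one in each variable, no common factor other than $\pm1$, and coefficients of absolute value at most $H$, where $H\ge2$. If each of $J_1,\dots,J_m\subseteq[-H,H]$ consists of at least $cm^3\log^2H$ consecutive integers, then $\gcd(f_1(\bm z),\dots,f_q(\bm z))=1$ for some $\bm z\in J_1\times\dots\times J_m$.
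\end{theoremx}

Friedl and L\"oh \cite{FL} proved that epimorphism from finitely presented groups is decidable for virtually cyclic targets and for products of an abelian and a finite group. Elder, Shen and Wei\ss\ \cite{ESW} sharpened both results to \NP-completeness, and Theorem~\ref{thm:A} contains their result for products. We know of no earlier decidability result for $\B^k$ with $k\ge2$. Theorem~\ref{thm:B}(ii) answers \cite[Question~1.3]{FL} and disproves \cite[Conjecture~1.5]{FL}, which predicted undecidability. The idea, used in part~(i), of encoding Hilbert's tenth problem in a generation condition goes back to Remeslennikov \cite{Rem}. We give no complexity bound in part~(ii), and we leave open the case of polycyclic monoids as targets.

The upper bound in \cite{CE} builds on integer programming with GCD constraints \cite{DHMP}, which we do not use. Neither of Theorem~\ref{thm:C} and \cite[Theorem~B]{CE} contains the other, as the latter allows inhomogeneous constraints and several GCDs but only linear arguments. Search bounds for certain multilinear forms, without cone constraints, were given by B\"ottcher and Fukshansky \cite{BF}. The density of coprime values of polynomials is the subject of the sieve of Ekedahl and Poonen \cite{Ekedahl,Poonen}; what we need from Theorem~\ref{thm:D} is the explicit size of the box.

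Sections~\ref{sec:coprime} and~\ref{sec:small} contain the proofs of Theorems~\ref{thm:D} and~\ref{thm:C}. Section~\ref{sec:inv} describes the targets and their generating sets. The two halves of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:hard} and~\ref{sec:NP}, and Theorem~\ref{thm:B} in Section~\ref{sec:ext}.

\subsubsection*{Statement on use of AI tools}
This paper was written by Claude, an AI model. The proofs have not been formally verified.

\subsubsection*{Notation}
We put $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$, and write maps on the left. Each occurrence of $\poly$ stands for some absolute polynomial. For a vector $\bm x$, we denote by $|\bm x|$ its maximum norm and by $\supp\bm x$ the set of positions of its nonzero entries. An integer vector is \emph{primitive} if its entries have GCD $1$.

\section{Coprime values in boxes of logarithmic size}\label{sec:coprime}

This section proves Theorem~\ref{thm:D}. We need the following form of Iwaniec's theorem.

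\begin{lemma}[\cite{Iwaniec}]\label{lem:Iw}
There is a constant $c_0$ such that, for every integer $\Delta\ne0$, any run of at least $c_0\log^2(2|\Delta|)$ consecutive integers contains an integer coprime to $\Delta$.
\end{lemma}

The next lemma is a variant of \cite[Proposition~2.3]{CE}, and is proved in the same way.

\begin{lemma}\label{lem:one}
Let $A,B\in\Z^q$ be columns whose $2q$ entries have GCD $1$, and let $\Delta$ be a nonzero $2\times2$ minor of $(A\ B)$. Any run of at least $c_0\log^2(2|\Delta|)$ consecutive integers contains some $t$ for which $A+tB$ is primitive.
\end{lemma}

\begin{proof}
Suppose a prime $p$ divides every entry of $A+tB$. Then $p\mid\Delta$, since $\Delta$ is also a minor of $(A+tB\ \ B)$. Moreover $B\not\equiv0\pmod p$, as otherwise $A\equiv0$ too. Thus only primes dividing $\Delta$ matter, and each excludes at most one residue class of $t$. By the Chinese Remainder Theorem there is $t_0$ such that $A+tB$ is primitive whenever $t-t_0$ is coprime to $\Delta$. Now apply Lemma~\ref{lem:Iw}.
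\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $0\le j\le m$, regard the $f_l$ as polynomials in $z_{j+1},\dots,z_m$ over $\Z[z_1,\dots,z_j]$, and let $f^{(j)}$ be the vector of all their coefficients at squarefree monomials. The entries of $f^{(j)}$ have no common factor other than $\pm1$. For $j\ge1$ write $f^{(j)}=A_j+z_jB_j$ with $A_j,B_j$ vectors over $\Z[z_1,\dots,z_{j-1}]$. Up to order, $f^{(j-1)}$ is the concatenation of $A_j$ and $B_j$.

Suppose $B_j\ne0$. If $A_j=(u/v)B_j$ with $u,v\in\Z[z_1,\dots,z_{j-1}]$ coprime, then $v$ divides every entry of $B_j$, so $u+vz_j$ divides every entry of $f^{(j)}$. This is impossible, so $(A_j\ B_j)$ has a nonzero $2\times2$ minor $D_j\in\Z[z_1,\dots,z_{j-1}]$. If $B_j=0$ put $D_j=1$. The product $D=D_1\cdots D_m$ is nonzero and has degree at most $2m$ in each variable.

We choose $a_j\in J_j$ one after another so that
\begin{enumerate}
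\item[(a)] $f^{(j)}(a_1,\dots,a_j)$ is primitive, and
\item[(b)] $D(a_1,\dots,a_j,z_{j+1},\dots,z_m)$ is not the zero polynomial.
\end{enumerate}
Both hold for $j=0$. Assume they hold for $j-1$. At most $2m$ values of $a_j$ violate (b). If $B_j=0$ then every value satisfies (a). Otherwise $\Delta=D_j(a_1,\dots,a_{j-1})\ne0$. The entries of $A_j$ and $B_j$ at $(a_1,\dots,a_{j-1})$ have GCD $1$ and absolute value at most $H(H+1)^{m-1}\le H^{2m}$, so $2|\Delta|\le H^{6m}$. For a suitable $c$, the set $J_j$ contains $2m+1$ disjoint runs of length at least $c_0(6m\log H)^2$. By Lemma~\ref{lem:one} each run contains a value satisfying (a), and one of these values also satisfies (b). For $j=m$, condition (a) is the theorem.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $f_1,\dots,f_q$ be as in Theorem~\ref{thm:D}, with $H$ an integer, and let $\bm y\in\Z^m$ with $|\bm y|\le H$. There are an integer $T\ge1$ and $\bm z\in\Z^m$, both of bit length $\poly(m+\log H)$, such that $|\bm z/T-\bm y|\le1/H$ and $\gcd(f_1(\bm z),\dots,f_q(\bm z))=1$.
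\end{corollary}

\begin{proof}
Choose a positive integer $W\le\poly(m+\log H)$ with $W\ge cm^3\log^2(2H^2W)$ and put $T=HW$. Apply Theorem~\ref{thm:D} with $J_j=[Ty_j,Ty_j+W]\cap\Z$ and with $2H^2W$ in place of $H$.
\end{proof}

\section{Small-witness property of multilinear GCD constraints}\label{sec:small}

We next prove Theorem~\ref{thm:C}. Throughout this section all dimensions are at most $m$, and an integer, vector or matrix is \emph{small} if its bit length is $\poly(m+s)$. Each proof enlarges the polynomial only a bounded number of times. For a nonsingular $r\times r$ matrix $P$ let $K(P)=\{P\bm t:\bm t\in\R_{>0}^r\}$. We first reduce to cones of this form.

\begin{lemma}\label{lem:simplicial}
Let $C\subseteq\R^n$ be a cone defined with small coefficients and let $0\ne\bm x\in C\cap\Z^n$. There are $r\le n$, a small integer $n\times r$ matrix $B$ and a small nonsingular integer $r\times r$ matrix $P$ such that $B\,K(P)\subseteq C$ and $\bm x=B\bm z$ for some $\bm z\in K(P)\cap\Z^r$.
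\end{lemma}

\begin{proof}
Weaken the strict inequalities defining $C$ and intersect with a closed orthant containing $\bm x$. The resulting cone is pointed, so it is generated by its extreme rays, and by Cramer's rule each of these contains a small nonzero integer vector. By Carath\'eodory's theorem, $\bm x=\sum_{j=1}^rt_j\bm p_j$ with all $t_j>0$ and with $\bm p_1,\dots,\bm p_r$ linearly independent vectors of this kind. A form defining $C$ is nonnegative on every $\bm p_j$, and if it is positive on $\bm x$ then it is positive on some $\bm p_j$. Hence all combinations of the $\bm p_j$ with positive coefficients lie in $C$.

The lattice of integer points in the span of the $\bm p_j$ has a triangular basis $\bm b_j=\sum_{l\le j}\beta_{lj}\bm p_l$ with $0\le\beta_{lj}\le1$. Let $B=(\bm b_1\cdots\bm b_r)$ and define $P$ by $BP=(\bm p_1\cdots\bm p_r)$. Then $B$ is small, and so is $P$ by Cramer's rule.
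\end{proof}

\begin{lemma}\label{lem:irred}
Let $g$ be a multilinear form in blocks $\bm z_1,\dots,\bm z_e$, $e\ge1$, that is irreducible over $\Z$ and has small coefficients. Let $P_1,\dots,P_e$ be small nonsingular integer matrices and let $d\ge1$ be small. If $|g|=d$ has an integer solution in $K(P_1)\times\dots\times K(P_e)$, then it has a small one.
\end{lemma}

\begin{proof}
The form $\tilde g(\bm t_1,\dots,\bm t_e)=g(P_1\bm t_1,\dots,P_e\bm t_e)$ has small integer coefficients.

\smallskip\noindent\textbf{Case 1.} \emph{The nonzero coefficients of $\tilde g$ have the same sign.} Take a solution and put $\bm t_i=P_i^{-1}\bm z_i$. All entries of the $\bm t_i$ are positive multiples of $1/\Delta$, where $\Delta=\prod_i|\det P_i|$. An entry whose variable occurs in $\tilde g$ is therefore at most $d\Delta^{e-1}$. From any other entry we subtract an integer so as to bring it into $(0,1]$. This changes neither $\tilde g$ nor the integrality of the $\bm z_i$, and the new solution is small.

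\smallskip\noindent\textbf{Case 2.} \emph{Both signs occur.} Let $R$ be one more than the sum of the absolute values of the coefficients of $\tilde g$. If we set the variables of one monomial to $R$ and all others to $1$, then $\tilde g$ takes the sign of that monomial's coefficient. So there are small positive integer points with $\tilde g(\bm t^+)>0>\tilde g(\bm t^-)$. Pass from $\bm t^+$ to $\bm t^-$ by changing one block at a time. At some step the value goes from positive to nonpositive. Renumber so that this step changes block $e$, and let $\bm t_1^*,\dots,\bm t_{e-1}^*$ be the other blocks at that moment. The linear form $\tilde g(\bm t_1^*,\dots,\bm t_{e-1}^*,\cdot)$ is positive at one positive vector and nonpositive at another, so it has coefficients of both signs. Thus for $\bm y=(P_1\bm t_1^*,\dots,P_{e-1}\bm t_{e-1}^*)$ there are columns $\bm p,\bm p'$ of $P_e$ with
\[g(\bm y,\bm p)\ge1,\qquad g(\bm y,\bm p')\le-1.\]
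The entries of the $P_i^{-1}$ and the derivatives of $g(\cdot,\bm p)$ and $g(\cdot,\bm p')$ near $\bm y$ are at most $2^{\poly(m+s)}$. So there is a small $H$ such that every real $\bm y'$ with $|\bm y'-\bm y|\le1/H$ satisfies
\begin{equation}\label{eq:open}
\bm y'\in K(P_1)\times\dots\times K(P_{e-1}),\qquad g(\bm y',\bm p)>0>g(\bm y',\bm p').
\end{equation}

Since $g$ is irreducible, its coefficients as a linear form in $\bm z_e$ have no common factor other than $\pm1$. Apply Corollary~\ref{cor:approx} to them, enlarging $H$ if necessary. As \eqref{eq:open} is invariant under positive scaling, we obtain a small integer point $\bm z'$ satisfying \eqref{eq:open} for which $\ell=g(\bm z',\cdot)$ has a primitive coefficient vector. (If $e=1$ there is nothing to choose and $\ell=g$.)

By B\'ezout's identity there is a small integer vector $\bm u$ with $\ell(\bm u)=d$. Let $\bm p_1,\dots,\bm p_r$ be the columns of $P_e$. Let $\alpha>0$ be the sum of the positive numbers $\ell(\bm p_j)$ and $-\beta<0$ the sum of the negative ones. Put
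\[\bm w=\beta\sum_{\ell(\bm p_j)>0}\bm p_j+\alpha\sum_{\ell(\bm p_j)\le0}\bm p_j,\]
so that $\ell(\bm w)=0$. For a small integer $n>|P_e^{-1}\bm u|$ we have $\bm u+n\bm w\in K(P_e)$ and $g(\bm z',\bm u+n\bm w)=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a solution. None of its blocks is zero, because $d\ge1$. Apply Lemma~\ref{lem:simplicial} to each block and substitute $\bm x_i=B_i\bm z_i$. We may then assume that $C_i=K(P_i)$, with the $P_i$ and the coefficients of the $f_l$ small.

By unique factorisation we can write
\[f_l=\gamma\,g_1\cdots g_n\,h_l\qquad(l\in[q]),\]
where $\gamma$ is a positive integer, the $g_j$ are nonconstant and irreducible, and the $h_l$ have no common factor other than $\pm1$. A factor of a polynomial that is homogeneous in a block is itself homogeneous in that block. Hence there is a partition $[k]=I_0\sqcup I_1\sqcup\dots\sqcup I_n$ such that $g_j$ is a multilinear form in the blocks $I_j$, and all the $h_l$ are multilinear forms in the blocks $I_0$. Because the factors use disjoint variables, the coefficients of $f_l$ are $\gamma$ times products of coefficients of the factors. So all the factors have small coefficients.

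At our solution let $d_j=|g_j|$ and $d_0=\gcd(h_1,\dots,h_q)$, so that $d=\gamma d_0d_1\cdots d_n$. It suffices to attain each $d_j$ separately with small values of the blocks in $I_j$. For $j\ge1$ this is Lemma~\ref{lem:irred}. If $I_0$ is empty we are done. Otherwise apply Corollary~\ref{cor:approx} to the $h_l$ at $\bm y=(P_i(1,\dots,1)^{\mathsf T})_{i\in I_0}$, with a small $H$ for which the $1/H$-neighbourhood of $\bm y$ lies in $\prod_{i\in I_0}K(P_i)$. This gives a small point of that product at which the $h_l$ have GCD $1$. Multiply one of its blocks by $d_0$.
\end{proof}

\section{Monogenic inverse monoids and generating sets}\label{sec:inv}

We refer to \cite[Section~4]{CE} and \cite{Petrich} for background. Morphisms preserve the identity, an \emph{epimorphism} is a surjective morphism, and generation always means generation as an inverse monoid. The \emph{size} of a presentation $\I=\Inv\langle X\mid R\rangle$ is $|X|$ plus the total length of the words in $R$. Morphisms $\I\to\J$ correspond to maps $X\to\J$ that satisfy the relations, and epimorphisms to those whose image also generates $\J$.

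\subsection{The monogenic inverse monoids}

The bicyclic monoid $\B$ is the set of pairs $b=(\lambda(b),\rho(b))\in\N\times\N$. Writing $\delta=\rho-\lambda$ (the opposite sign to \cite{CE}), its multiplication is determined by
\begin{equation}\label{eq:mult}
\delta(bc)=\delta(b)+\delta(c),\qquad\lambda(bc)=\max\big(\lambda(b),\lambda(c)-\delta(b)\big),
\end{equation}
and inversion swaps $\lambda$ and $\rho$. It is generated by $a=(0,1)$. Note that
\begin{equation}\label{eq:mono}
\lambda(bc)\ge\lambda(b),\qquad\rho(bc)\ge\rho(c).
\end{equation}
On $\B^k$ we apply $\lambda,\rho,\delta$ coordinatewise.

The free inverse monoid of rank one is
\[\F=\{(b,c)\in\B^2:\lambda(b)+\lambda(c)=\rho(b)+\rho(c)\},\]
with generator $\theta=(a,a^{-1})$. The common value of the two sums is the \emph{weight}. By \eqref{eq:mono} the weight of a product is at least that of each factor. The elements of weight at most one are $1,\theta,\theta^{-1},\theta\theta^{-1},\theta^{-1}\theta$.

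Let $\K$ be $\B$, $\Z$ or $\Z/\ell$ with $\ell\ge1$, and let $\kappa:\F\to\K$ send $\theta$ to the standard generator. For $h\in\N$, let $\M(h,\K)$ be the quotient of $\F$ that identifies two distinct elements exactly when both have weight at least $h$ and they have the same image under $\kappa$. Thus $\M(0,\K)=\K$, and $\M(1,\K)$ is $\K$ with a new identity adjoined. The classification of monogenic inverse semigroups, restated for monoids, is as follows.

\begin{theorem}[{\cite[Chapter~IX]{Petrich}, \cite{Preston}}]\label{thm:class}
Every monogenic inverse monoid is finitely presented, and is isomorphic to $\F$ or to some $\M(h,\K)$.
\end{theorem}

We encode elements of $\M(h,\K)$ by elements of $\K$ or the new identity when $h\le1$, and by representatives in $\F$ otherwise. Products and equality can then be computed in polynomial time.

Call $\F$ and the $\M(h,\K)$ with $h\ge1$ \emph{non-simple}. In these monoids the non-identity elements form an ideal, and the generating sets are easy to describe:
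\begin{enumerate}
\item[(G1)] A subset generates $\M(1,\K)$ if and only if its intersection with $\K$ is nonempty and generates $\K$.
\item[(G2)] A subset generates $\F$, or $\M(h,\K)$ with $h\ge2$, if and only if it contains $\theta$ or $\theta^{-1}$.
\end{enumerate}
For (G2), note that a product equal to $\theta$ has only factors of weight at most one, and these cannot all be idempotent.

\subsection{Generating sets of products}

Let $G$ be a group and $S\subseteq\B^k\times G$. We apply $\lambda,\rho,\delta$ to the component in $\B^k$, and we call the image under the morphism $\delta\times\mathrm{id}$ to $\Z^k\times G$ the \emph{group image}. A set $I\subseteq[k]$ is \emph{closed} for $S$ if
\[\supp\lambda(s)\subseteq I\iff\supp\rho(s)\subseteq I\qquad\text{for all }s\in S.\]
The least closed set can be computed in polynomial time by starting from $\emptyset$ and adding supports as forced. For $k=1$ and trivial $G$ the next lemma is \cite[Theorem~4.3]{CE}, itself a consequence of \cite{DR}.

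\begin{lemma}\label{lem:gen}
Let $G$ be the direct product of an abelian group and a finite group. A set $S$ generates $\B^k\times G$ if and only if
\begin{enumerate}
\item[(i)] $[k]$ is the only closed set for $S$, and
\item[(ii)] the group image of $S$ generates $\Z^k\times G$.
\end{enumerate}
\end{lemma}

\begin{proof}
($\Rightarrow$): Condition (ii) is clear. Suppose $I\ne[k]$ is closed, and project to the copies of $\B$ outside $I$. Each element of $S$ then becomes the identity, or has both $\lambda\ne0$ and $\rho\ne0$. By \eqref{eq:mono} this property is preserved by products and inverses. It fails for $(a,\dots,a)$, so $S$ does not generate.

($\Leftarrow$): Let $M$ be the inverse submonoid generated by $S$. The elements of $M$ with $\lambda=0$ form a submonoid on which $\rho$ is additive. So one of them, say $w$, is such that $I=\supp\rho(w)$ contains $\supp\rho(w')$ for all the others $w'$. If $s\in S\cup S^{-1}$ and $\supp\lambda(s)\subseteq I$, then $\lambda(w^ns)=0$ for large $n$, while $\rho(w^ns)\ge\rho(s)$. Hence $\supp\rho(s)\subseteq I$. So $I$ is closed, and $I=[k]$. Replacing $w$ by a positive power, we may assume that its group image is central.

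Let $t\in\B^k\times G$ have $\lambda(t)=0$. By (ii) some $s\in M$ has the same group image as $t$. For large $n$ we have $\lambda(w^ns)=0$, and so by \eqref{eq:mult}
\[\lambda(w^nsw^{-n})=\max\big(0,\,n\rho(w)-\delta(w^ns)\big)=\max\big(0,-\rho(t)\big)=0.\]
Since $w^nsw^{-n}$ also has the same group image as $t$, it equals $t$. Finally, every element of $\B^k\times G$ has the form $t_1^{-1}t_2$ with $\lambda(t_1)=\lambda(t_2)=0$.
\end{proof}

By Theorem~\ref{thm:class}, a target in Theorem~\ref{thm:A} has the form
\begin{equation}\label{eq:target}
T=\B^k\times A\times F\times\cN_1\times\dots\times\cN_r,
\end{equation}
where $A$ is a product of cyclic groups and the $\cN_i$ are non-simple. Let $U$ be the group of units of $F$. For $S\subseteq T$, let $S_0$ consist of the elements of $S$ whose $\cN_j$-components all equal $1$. For $i\in[r]$, let $S_i$ consist of the elements of $S$ whose $F$-component lies in $U$ and whose $\cN_j$-component is $1$ for all $j\ne i$. Let $S_*$ consist of the elements of $S_0$ whose $F$-component lies in $U$.

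\begin{lemma}\label{lem:prod}
The set $S$ generates $T$ if and only if
\begin{enumerate}
\item[(a)] $S_*$ generates $\B^k\times A\times U$,
\item[(b)] the $F$-components of $S_0$ generate $F$, and
\item[(c)] for each $i\in[r]$, the $\cN_i$-components of $S_i$ generate $\cN_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $S_*,S_0,S_i$ is the intersection of $S$ with an inverse submonoid of $T$ whose complement is empty or an ideal. If $S$ generates $T$, then such a submonoid is generated by the elements of $S$ that it contains. This gives (a)--(c).

Conversely, assume (a)--(c) and let $M$ be generated by $S$. By (a), $M$ contains $T_*=\B^k\times A\times U$. Every $t\in T_*$ satisfies $t'tt''=1$ for some $t',t''\in T_*$, and the same holds within $\B^k\times A$. Given $n\in\cN_i$, by (c) $M$ contains an element with component $n$ in $\cN_i$, some component $t\in T_*$, and all other components $1$. Multiplying by $t'$ and $t''$ shows that $n\in M$. In the same way (b) gives $F\subseteq M$. So $M$ contains every factor of $T$.
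\end{proof}

\section{\NP-hardness}\label{sec:hard}

Epimorphism onto $\B$ is \NP-hard by \cite[Theorem~A]{CE}. We transfer this to any fixed target with a bicyclic factor.

\begin{proposition}\label{prop:hard}
For every fixed finitely presented inverse monoid $\J$, epimorphism onto $\B\times\J$ is \NP-hard.
\end{proposition}

\begin{proof}
From a presentation of $\I$ we obtain one of $\I\times\J$ in polynomial time, by taking the disjoint union with a presentation of $\J$ and making the letters of the two alphabets commute. If $\I$ maps onto $\B$, then $\I\times\J$ maps onto $\B\times\J$. We prove the converse.

There is a largest $k\ge0$ such that $\J$ maps onto $\B^k$, because $\Z^k$ needs $k$ generators. If $\I\times\J$ maps onto $\B\times\J$, then it maps onto $\B^{k+1}$. By the choice of $k$, some coordinate $\chi:\I\times\J\to\B$ of this map is nontrivial on $\I$. The inverse submonoids $\chi(\I)$ and $\chi(\J)$ commute elementwise and together generate $\B$. By Lemma~\ref{lem:gen}(i), one of them contains $a^n$ and $a^{-n}$ for some $n\ge1$. By \eqref{eq:mult}, an element commuting with $a^n$ has $\lambda=0$, and so one commuting with $a^{-n}$ has $\rho=0$. The other submonoid is therefore trivial. It must be $\chi(\J)$, so $\chi(\I)=\B$.
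\end{proof}

\section{Containment in \NP}\label{sec:NP}

We show that the components of an epimorphism can be replaced by ones with short descriptions, without disturbing the conditions of Lemmas~\ref{lem:gen} and~\ref{lem:prod}. Fix a presentation $\I=\Inv\langle X\mid R\rangle$ of size $L$. The \emph{vector} of a morphism $\phi:\I\to\B$ lists $\lambda(\phi(x))$ and $\rho(\phi(x))$ for $x\in X$. The vector of a morphism $\phi:\I\to\Z$ lists the values $\phi(x)$.

\begin{lemma}\label{lem:cone}
Let $\phi$ be a morphism from $\I$ to $\B$ or to $\Z$. Its vector lies in a cone, defined with coefficients of absolute value at most $2L$, in which every integer point is the vector of a morphism and has the same zero entries as the vector of $\phi$.
\end{lemma}

\begin{proof}
Consider $\B$ first. By \eqref{eq:mult}, for $n\ge1$,
\[\lambda(b_1\cdots b_n)=\max_{i\in[n]}\big(\lambda(b_i)-\delta(b_1)-\dots-\delta(b_{i-1})\big).\]
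So a relation $u=v$ says that the linear form $\delta(u)-\delta(v)$ vanishes and that two maxima of linear forms agree. (The empty word contributes the zero form.) Its truth depends only on the signs of $\delta(u)-\delta(v)$ and of the pairwise differences of the forms in these maxima. Take the cone on which all these forms, and all the coordinates, have the same sign ($-$, $0$ or $+$) as at the vector of $\phi$. For $\Z$ the relations are linear equations and the same construction applies.
\end{proof}

\begin{proposition}\label{prop:main}
Let $Y\subseteq X$, let $G$ be a finite group, and let $\tau:Y\to G$ be a map. Suppose $\phi:\I\to\B^k\times\Z^d$ is a morphism such that $\{(\phi(y),\tau(y)):y\in Y\}$ generates $\B^k\times\Z^d\times G$. Then there is a morphism $\psi$ with the same property whose values on $X$ have bit length $\poly(L+\log|G|)$.
\end{proposition}

\begin{proof}
Put $e=k+d$. Then $e\le|Y|$, and we may assume $e\ge1$. Let $C_1,\dots,C_e$ be the cones that Lemma~\ref{lem:cone} provides for the coordinates of $\phi$. Any integer points $\bm x_i\in C_i$ define a morphism $\psi:\I\to\B^k\times\Z^d$. The set $S=\{(\psi(y),\tau(y)):y\in Y\}$ satisfies Lemma~\ref{lem:gen}(i), since the supports are the same as for $\phi$. It remains to express Lemma~\ref{lem:gen}(ii).

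Let $V$ be the $e\times|Y|$ matrix whose column $y$ is the image of $\psi(y)$ in $\Z^e$. Let $\Lambda\le\Z^Y$ be the group of exponent-sum vectors of those words over $Y^{\pm1}$ that $\tau$ sends to $1$. As $\Lambda\supseteq|G|\Z^Y$, it has a triangular basis with entries in $[0,|G|]$. Let $D$ be the matrix with these columns. The subgroup of $\Z^e\times G$ generated by the group image of $S$ projects onto $G$ and meets $\Z^e$ in $V\Lambda$. So (ii) holds if and only if the columns of $VD$ generate $\Z^e$, that is, if and only if the $e\times e$ minors of $VD$ have GCD $1$.

Each entry in row $i$ of $VD$ is a linear form in $\bm x_i$ with coefficients of absolute value at most $|G|$. The minors are therefore multilinear forms in $\bm x_1,\dots,\bm x_e$ with coefficients of absolute value at most $e!\,|G|^e$. There are at most $2L^2$ variables, and $\phi$ gives a solution. Theorem~\ref{thm:C} gives a solution of the required size.
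\end{proof}

\begin{lemma}\label{lem:nonsimple}
Let $\cN$ be non-simple, with parameters of bit length at most $L'$. Let $Y\subseteq X$ and let $\phi:\I\to\cN$ be a morphism such that $\phi(Y)$ generates $\cN$. Then there is a morphism $\psi:\I\to\cN$, with values on $X$ of bit length $\poly(L+L')$, such that $\psi(Y)$ generates $\cN$ and $\psi(x)=1$ for all $x\in X$ with $\phi(x)=1$.
\end{lemma}

\begin{proof}
Let $Z=\{x\in X:\phi(x)\ne1\}$.

\smallskip\noindent\textbf{Case 1.} \emph{$\cN=\M(1,\K)$.} If $\K$ is finite take $\psi=\phi$. Otherwise compose $\phi$ with the natural map $\cN\to\K$. The result satisfies the additional relations $x=1$ for $x\notin Z$, and by (G1) it sends $Y\cap Z$ to a generating set of $\K$. Proposition~\ref{prop:main}, applied to the enlarged presentation, gives a morphism $\psi':\I\to\K$ of polynomial size with these two properties. Put $\psi(x)=\psi'(x)\in\K$ for $x\in Z$, and let $\psi(x)$ be the new identity for $x\notin Z$. As $\phi$ is a morphism, in each relation either both sides involve a letter of $Z$ or neither does. Hence $\psi$ satisfies the relations, and $\psi(Y)$ generates by (G1).

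\smallskip\noindent\textbf{Case 2.} \emph{$\cN=\F$, or $\cN=\M(h,\K)$ with $h\ge2$.} By (G2), $\phi(y)=\theta^{\pm1}$ for some $y\in Y$. Introduce an unknown in $\F\subseteq\N^4$ for each generator and for each prefix of a word in $R$. Membership in $\F$, multiplication, inversion and the congruence defining $\cN$ are all expressed by existential Presburger formulae of size $O(L'+1)$. So the relations, together with $\psi(y)=\phi(y)$ and $\psi(x)=1$ for $x\notin Z$, form a satisfiable existential Presburger formula of polynomial size. Such a formula has a solution of polynomial bit length \cite{Pap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write the target $T$ as in \eqref{eq:target}, with $A=\Z^d\times A_0$ and $A_0$ finite. Suppose $\phi:\I\to T$ is an epimorphism. Put $S=\phi(X)$, and let $X_*,X_0,X_i\subseteq X$ be the preimages of $S_*,S_0,S_i$. Keep the components of $\phi$ in $F$ and $A_0$. Replace the component in each $\cN_i$ using Lemma~\ref{lem:nonsimple} with $Y=X_i$. Replace the component in $\B^k\times\Z^d$ using Proposition~\ref{prop:main} with $Y=X_*$ and $G=A_0\times U$, where $\tau$ is given by the components we kept. The sets $X_*,X_0,X_i$ can only grow under these replacements, so (a)--(c) of Lemma~\ref{lem:prod} still hold. We have found an epimorphism of polynomial bit length.

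Given the values on $X$, we can check the relations and Lemma~\ref{lem:prod}(b) in polynomial time. By (G1) and (G2), conditions (a) and (c) reduce to the tests in Lemma~\ref{lem:gen}, and we have already seen how to test (i). For (ii), we must decide whether a list of elements generates $A'\times U'$, where $A'$ is a product of cyclic groups and $U'$ is $U$ or trivial. First check that the list generates $U'$. Then form Schreier generators for the kernel of the map onto $U'$ from the free group on the list; these are polynomially many words of polynomial length. Finally, test whether their images generate $A'$ by computing a Smith normal form \cite{KB}. So the problem is in \NP, and Proposition~\ref{prop:hard} gives the hardness statements.
\end{proof}

\section{Finite extensions}\label{sec:ext}

\subsection{An undecidable target}

In $\B^k$ the relations constrain each coordinate separately, as Theorem~\ref{thm:C} requires. A finite group permuting the coordinates allows us to link them.

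Let $Q$ be a finite group. It acts on $\B^Q$ by $(qbq^{-1})(g)=b(q^{-1}g)$, and $\B\wr Q=\B^Q\rtimes Q$. Write $p(g)$ for the coefficient of $g$ in $p\in\Q Q$, and put $\langle c,p\rangle=\sum_gc(g)p(g)$. Identifying $\Z^Q$ with the group ring $\Z Q$, the map $\delta$ extends to an epimorphism $\B\wr Q\to\Z Q\rtimes Q$, where $Q$ acts by left multiplication.

Let $V\subseteq\Q Q$ be a subspace, given as the set of $p$ with $\langle c,p\rangle=0$ for all $c$ in a finite set $\mathcal C=-\mathcal C\subseteq\Z Q$. Take generators $Q\cup\{v,w,e\}$. For $q\in Q$ and $c\in\Z Q$ define the words
\[v_q=q^{-1}vq,\qquad y_c=\prod_{q\in Q}v_q^{\,c(q)},\qquad E=\prod_{q\in Q}q^{-1}eq,\]
with the products taken in a fixed order, and let $\sigma=\sum_{q\in Q}q$. Let $\cP(V)$ be the inverse monoid with these generators and the following relations:
\begin{enumerate}
\item[(R1)] the multiplication table of $Q$, with the identity of $Q$ equal to $1$;
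\item[(R2)] $z^2=z$, where $z$ is $e$, $wy_\sigma^{-1}$, or $vv_qv^{-1}v_q^{-1}$ for $q\in Q$;
\item[(R3)] $y_c^{-1}ey_cE=E$ for $c\in\mathcal C$.
\end{enumerate}

\begin{proposition}\label{prop:unit}
There is an epimorphism $\cP(V)\to\B\wr Q$ if and only if $V$ contains a unit of $\Z Q$.
\end{proposition}

\begin{proof}
Consider any assignment that is the identity on $Q$, sends $v$ to $b\in\B^Q$, and sends $e$ to the idempotent with coordinates $(\mu(g),\mu(g))$. Put $p=\delta(b)$, and let $b_c\in\B^Q$ be the value of $y_c$. Then
\[\delta(b_c(g))=\sum_qc(q)p(qg)=\langle c,pg^{-1}\rangle.\]
In $\B$, idempotents multiply by taking maxima, and $x^{-1}(n,n)x=(n',n')$ with $n'=\max(\rho(x),n+\delta(x))$. So (R3) is equivalent to
\begin{equation}\label{eq:R3}
\max\big(\rho(b_c(g)),\ \mu(g)+\langle c,pg^{-1}\rangle\big)\le\max_{q\in Q}\mu(q)\qquad(g\in Q,\ c\in\mathcal C).
\end{equation}

($\Leftarrow$): Let $p\in V$ be a unit. Its coefficients sum to $\pm1$, and after changing sign we may assume they sum to $1$. Choose $b$ with $\delta(b)=p$, and send $w$ to $(a,\dots,a)$. An element of $\B^Q$ is idempotent exactly when $\delta$ vanishes on it, so (R2) holds. Let $\mu(g)=0$ for $g\ne1$, and let $\mu(1)$ exceed all the numbers $\rho(b_c(g))$. Then \eqref{eq:R3} holds at $g=1$ because $p\in V$, and elsewhere because $\delta\le\rho$. The image of the resulting morphism contains $Q$, the element $(a,\dots,a)$, and the $Q$-conjugates of $b$. The $\delta$-values of these conjugates span $\Z Q\,p=\Z Q$. By Lemma~\ref{lem:gen} the image contains $\B^Q$, so the morphism is onto.

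($\Rightarrow$): Let $\phi$ be an epimorphism and compose it with the map onto $\Gamma=\Z Q\rtimes Q$. By (R2), $\Gamma$ is generated by the images of $Q$ and $v$, and the images of the $v_q$ generate an abelian normal subgroup $A$ of index at most $|Q|$. Now $A$ centralises the finite-index subgroup $A\cap\Z Q$ of $\Z Q$, and $Q$ acts faithfully on any such subgroup. Hence $A\subseteq\Z Q$, and comparing indices gives $A=\Z Q$. In particular $b=\phi(v)$ lies in $\B^Q$.

The group of units of $\B\wr Q$ is $Q$, so $\phi$ restricts to an endomorphism $\alpha$ of $Q$. It is onto, because the images of $Q$ and $v$ generate $\Gamma$. The automorphism $\alpha$ extends to $\B\wr Q$ by $x\mapsto x\circ\alpha^{-1}$ on $\B^Q$, so we may assume that $\alpha$ is the identity. Then $\Z Q=A=\Z Q\,p$ for $p=\delta(b)$. Thus $p$ has a left inverse in $\Z Q$, which is two-sided because $\Q Q$ is finite-dimensional.

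By (R2), $\phi(e)$ is idempotent, so it lies in $\B^Q$ and \eqref{eq:R3} applies. Choose $g$ at which $\mu$ is largest. Then $\langle c,pg^{-1}\rangle\le0$ for all $c\in\mathcal C=-\mathcal C$, so the unit $pg^{-1}$ lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is a fixed integer polynomial $P(n,\bm x)$ for which it is undecidable, given $n$, whether $P(n,\bm x)=0$ has an integer solution. Introducing variables for the monomials, we obtain a fixed $r$ and computable systems $\Sigma_n$ whose solvability in integers is undecidable. Each consists of the equations $Z_i=X_iY_i$ for $i\in[r]$, together with linear equations in the $X_i,Y_i,Z_i$.

Take any $s$ with $2^s\ge2r$, and $Q=D_8\times(\Z/2)^s$. The irreducible representations of $Q$ can be written over $\Z$, and they give an isomorphism $\Q Q\cong\Q^{2^{s+2}}\times M_2(\Q)^{2^s}$. Under it
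\[N\mathcal O\subseteq\Z Q\subseteq\mathcal O,\qquad\text{where }\mathcal O=\Z^{2^{s+2}}\times M_2(\Z)^{2^s},\]
for some positive integer $N$. For $\xi,\eta\in\{0,\dots,N-1\}^r$, substitute
\[X_i=\beta_i+\xi_i,\qquad Y_i=\gamma_i+\eta_i,\qquad Z_i=\alpha_i+\eta_i\beta_i+\xi_i\gamma_i+\xi_i\eta_i\]
in $\Sigma_n$. The product equations become $\alpha_i=\beta_i\gamma_i$. The linear equations remain linear, and we homogenise them with a new variable $t$. To each rational solution $(\alpha,\beta,\gamma,t)$ of the homogenised linear equations associate the element of $\Q Q$ whose scalar components are all $t$, whose first $2r$ matrix components are
\[\begin{pmatrix}t+\alpha_i&\beta_i\\ \gamma_i&t\end{pmatrix},\qquad\begin{pmatrix}t-\alpha_i&-\beta_i\\ \gamma_i&t\end{pmatrix}\qquad(i\in[r]),\]
and whose other matrix components are $t$ times the identity. These elements form a computable subspace $V_{n,\xi,\eta}$.

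Suppose this subspace contains a unit of $\Z Q$. Then $\alpha,\beta,\gamma$ are integral and $t=\pm1$, and after changing sign we may take $t=1$. The displayed matrices have determinants $1\pm(\alpha_i-\beta_i\gamma_i)$. Both lie in $\{1,-1\}$ and their sum is $2$, so $\alpha_i=\beta_i\gamma_i$. Hence $\Sigma_n$ is solvable.

Conversely, given a solution of $\Sigma_n$, choose $\xi\equiv X$ and $\eta\equiv Y$ modulo $N$. Then $\beta_i$, $\gamma_i$ and $\alpha_i=\beta_i\gamma_i$ are multiples of $N$. The associated element with $t=1$ lies in $1+N\mathcal O$ and its matrix components have determinant $1$, so its inverse also lies in $1+N\mathcal O\subseteq\Z Q$. It is therefore a unit of $\Z Q$.

By Proposition~\ref{prop:unit}, $\Sigma_n$ is solvable if and only if one of the finitely many monoids $\cP(V_{n,\xi,\eta})$ maps onto $\B\wr Q$.
\end{proof}

\subsection{Virtually abelian targets}

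The reduction above depends on the idempotent $e$, and we now show that no such reduction exists for groups. A \emph{$Q$-lattice} is a free abelian group of finite rank with an action of the finite group $Q$. We use the following standard facts \cite{Brown}. Module extensions $0\to N\to M\to L\to0$ of $Q$-lattices are classified by $H^1(Q,\Hom(L,N))$. Group extensions of a $Q$-lattice $M$ by $Q$ are classified by $H^2(Q,M)$. Both groups are finite, and representing cocycles can be computed by linear algebra over $\Z$. We also use Segal's theorem \cite{Segal} that isomorphism of polycyclic-by-finite groups, given by finite presentations, is decidable.

The next lemma is the classical Jordan--Zassenhaus theorem in effective form. We include a proof by reduction theory.

\begin{lemma}\label{lem:JZ}
Given $Q$ and $n$, one can compute a finite list of $Q$-lattices that includes, up to isomorphism, every $Q$-lattice of rank $n$.
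\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Give a $Q$-lattice $M$ of rank $n$ an invariant inner product, with norm $\|\cdot\|$. By Hermite's inequality (see \cite[\S6.2]{Schrijver}), $M$ has a basis with $\prod_i\|\bm b_i\|\le C\operatorname{covol}(M)$, where $C=2^{n^2}$. Order it by increasing length. If $q\bm b_j=\sum_ix_{ij}\bm b_i$ with $q\in Q$, then Cramer's rule and Hadamard's inequality give
\[|x_{ij}|\le C\,\|\bm b_j\|/\|\bm b_i\|.\]
If $\|\bm b_{l+1}\|\le C\|\bm b_l\|$ for all $l$, then all $|x_{ij}|\le C^n$, and we can list all such actions. Otherwise $\|\bm b_{l+1}\|>C\|\bm b_l\|$ for some $l$, and $x_{ij}=0$ whenever $j\le l<i$. Then $\bm b_1,\dots,\bm b_l$ span a submodule, and $M$ is an extension of two $Q$-lattices of smaller rank. We list these by induction, and their extensions using $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
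A morphism from an inverse monoid to a group factors through the group with the same presentation, so we may assume the source is a group $G$. From a presentation of the target $\Gamma$ one can compute a description of it as an extension of a $Q$-lattice $L$ by a finite group $Q$ \cite{FL}. Let $[\Gamma]\in H^2(Q,L)$ be its class.

For $n\ge\operatorname{rank}L$ we compute a finite list $\mathcal E_n$ of groups, as follows. Run through the $Q$-lattices $N$ of rank $n-\operatorname{rank}L$ given by Lemma~\ref{lem:JZ}. For each, run through the classes of module extensions $0\to N\to M\xrightarrow{\pi}L\to0$. For each of these, run through the classes $\omega\in H^2(Q,M)$ with $\pi_*\omega=[\Gamma]$, and put the group extension with class $\omega$ in $\mathcal E_n$. Since $\pi$ is onto, every member of $\mathcal E_n$ maps onto $\Gamma$. For smaller $n$ let $\mathcal E_n$ be empty.

As in \cite{FL}, we list the finitely many epimorphisms $\tau:G\to Q$. For each, put $K=\ker\tau$, let $M_\tau$ be the abelianisation of $K$ modulo torsion, and let $G_\tau=G/\ker(K\to M_\tau)$. This is an extension of the $Q$-lattice $M_\tau$ by $Q$. A finite presentation of $G_\tau$ and the rank $n_\tau$ of $M_\tau$ can be computed by the Reidemeister--Schreier method and Smith normal form. We claim that $G$ maps onto $\Gamma$ if and only if some $G_\tau$ is isomorphic to a member of $\mathcal E_{n_\tau}$. By Segal's theorem this is decidable.

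The condition is sufficient because $G$ maps onto $G_\tau$. Conversely, let $\phi:G\to\Gamma$ be an epimorphism and let $\tau$ be its composite with $\Gamma\to Q$. Then $\phi(K)=L$, which is torsion-free abelian, so $\phi$ factors through $G_\tau$. The induced map $G_\tau\to\Gamma$ is the identity on $Q$ and restricts to a surjection of $Q$-lattices $\pi:M_\tau\to L$. Hence $\pi_*[G_\tau]=[\Gamma]$, and $\ker\pi$ is a $Q$-lattice of rank $n_\tau-\operatorname{rank}L$. So $G_\tau$ occurs in $\mathcal E_{n_\tau}$ up to isomorphism.
\end{proof}

\end{document}
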